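\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\K}{\mathbb K}
\newcommand{\h}{\widehat h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Post}{\mathrm{Post}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On amenable groups of algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Tits alternative for groups generated by germs of rational functions at a common fixed point. More generally, we show that a group of germs of algebraic functions containing a rational function of degree at least two is either abelian or contains a free subgroup of rank two. We also show that two rational functions that are not postcritically finite and have different sets of preperiodic points have iterates generating a free group, whichever branches of the inverse functions are used.
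\end{abstract}

\maketitle

\section{Introduction}

Von Neumann observed in \cite{vn} that a group with a free subgroup of rank two is not amenable. The converse is false in general, but it holds for many groups of geometric origin. The model result is the Tits alternative \cite{tits}: a linear group in characteristic zero is virtually solvable or contains a free subgroup of rank two.

For \emph{semigroups} of rational functions under composition, the analogous question has been studied in detail. Cabrera and Makienko \cite{cm} related amenability to the measure of maximal entropy. Pakovich \cite{pak} classified the left and the right amenable semigroups of polynomials with a non-special element, and found that free subsemigroups are the only obstruction to right amenability. Bell, Huang, Peng, and Tucker \cite{bhpt} proved that a finitely generated semigroup of rational functions has polynomial growth or contains a free subsemigroup of rank two. In particular, they showed that two functions with different sets of preperiodic points have iterates generating a free semigroup. Further results on free semigroups are given in \cite{bea}, \cite{hin}.

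Much less is known about the \emph{groups} obtained by admitting inverse functions. White \cite{white} proved that $x+1$ and $x^p$ generate a free group for every odd prime $p$, and this was extended to other groups of translations and powers in \cite{agm}, \cite{cohen}, \cite{cg}. Generic holomorphic germs are also known to generate free groups \cite{ip}. However, to our knowledge it is open whether the group $\mathrm{Diff}(\C,0)$ of invertible holomorphic germs fixing zero satisfies the Tits alternative (see \cite{ccgs} for background), and no answer was known for its subgroups generated by rational functions.

In this paper, we settle the last case. Call a germ from $\mathrm{Diff}(\C,0)$ \emph{algebraic} if its graph lies in an algebraic curve. Such germs form a group, which contains every rational function having zero as a non-critical fixed point. Our main result is the following statement.

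\begin{theorem}\label{main}
Let $G$ be a group of algebraic germs containing a rational function of degree at least two. Then the following conditions are equivalent.
\begin{enumerate}[label=\arabic*)]
\item The group $G$ is abelian.
\item The group $G$ is amenable.
\item The group $G$ contains no free subgroup of rank two.
\end{enumerate}
\end{theorem}

M\"obius transformations with a common fixed point generate a metabelian group, so we obtain the following corollary.

\begin{corollary}
Every group generated by germs of rational functions at a common non-critical fixed point is metabelian or contains a free subgroup of rank two.
\end{corollary}

Our second result needs no fixed point. Recall that a rational function is \emph{postcritically finite} if all its critical points are preperiodic.

\begin{theorem}\label{iter}
Let $A$ and $B$ be rational functions of degree at least two that are not postcritically finite and have different sets of preperiodic points. Then there exists $N$ such that no composition
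$$A^{\circ n_1}\circ B^{\circ m_1}\circ\dots\circ A^{\circ n_k}\circ B^{\circ m_k},\qquad k\geq1,\quad |n_i|,|m_i|\geq N,$$
is the identity on an open set, whichever branches are taken for the negative iterates.
\end{theorem}

For example, if such $A$ and $B$ are real polynomials defining homeomorphisms of $\mathbb R$, then $A^{\circ N}$ and $B^{\circ N}$ generate a free group of homeomorphisms. The assumption on preperiodic points is necessary. Without it, $A$ and $B$ share the measure of maximal entropy \cite{yz}, and $A^{\circ 2k}=A^{\circ k}\circ B^{\circ l}$ for some $k,l\geq1$ \cite{lp}.

To state the last result, we attach a group to an arbitrary semigroup $S$ of non-constant polynomials. For $Q\in S$, every branch of $\log Q(e^w)$ is injective on a right half-plane, and its image contains a right half-plane. The germs of all these branches at $\mathrm{Re}\,w=+\infty$ generate a group, which we denote by $G(S)$.

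\begin{theorem}\label{poly}
Let $S$ be a semigroup of polynomials containing a polynomial of degree at least two that is not postcritically finite. Then the following conditions are equivalent.
\begin{enumerate}[label=\arabic*)]
\item The semigroup $S$ is right amenable.
\item The group $G(S)$ is metabelian.
\item The group $G(S)$ is amenable.
\item The group $G(S)$ contains no free subgroup of rank two.
\end{enumerate}
\end{theorem}

Theorem \ref{main} makes no assumption on critical orbits. We do not know whether that assumption can be weakened in Theorems \ref{iter} and \ref{poly}, and we do not treat groups of algebraic germs without rational functions of degree at least two.

The free semigroups of \cite{bhpt} come from the contraction of height functions under pull-back. This argument does not extend to inverse functions, because a word in a group follows a single unknown component of an iterated fiber product. We start instead from the idea, used by White and Cohen, of looking for a point at which one letter of a word is ramified and the others are not. For general functions the orbit of such a point cannot be computed, so we choose it step by step. Ramified points of shorter words show that several branches are available on the relevant component. The dynamical Bogomolov theorem of Ghioca, Nguyen, and Ye \cite{gny} allows us to use this freedom to keep the orbit away from all ramification. The existence of ramified points and the existence of branches are then proved together, by induction on the length of the word. In the postcritically finite case, the first ramified point is found with the help of Poincar\'e functions, the classical tool in the study of commuting rational functions.

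The second section collects facts about curves, heights, and places. The third section deals with functions having an infinite critical orbit, and the fourth with postcritically finite functions. The theorems stated above are deduced in the fifth section.

\section{Independent curves}

\subsection{Preperiodic points and heights}
Below, a \emph{curve} is an irreducible algebraic curve $Z\subset(\C\mathbb P^1)^2$ other than a vertical or a horizontal line. We write $Z^t$ for the curve obtained by exchanging the coordinates. If $(u,v)\in Z$, we call $v$ an \emph{image} of $u$. We call $u$ a \emph{branch point} of $Z$ if it has fewer images than a generic point.

Let $A$ and $B$ be rational functions of degree at least two. We say that $Z$ is \emph{independent} for $(A,B)$ if it contains a point $(u,v)$ such that exactly one of the conditions ``$u$ is $A$-preperiodic'' and ``$v$ is $B$-preperiodic'' holds. Otherwise, $Z$ is \emph{dependent}. A curve that is preperiodic under $(A^{\circ a},B^{\circ b})$ with $a,b\geq1$ is dependent. Indeed, if one coordinate of a point of $Z$ is preperiodic, then the orbit of this point lies in the intersection of finitely many curves with finitely many vertical or horizontal lines.

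If $A$ is defined over $\Qb$, we denote by $\h_A$ its canonical height \cite{cs}. It is non-negative, vanishes exactly at the preperiodic points, and satisfies $\h_A\circ A=(\deg A)\h_A$. If $A,B,Z$ are defined over $\Qb$, then there is $C>0$ such that
\begin{equation}\label{comp}
\h_B(v)\leq C\h_A(u)+C,\qquad \h_A(u)\leq C\h_B(v)+C
\end{equation}
for all algebraic points $(u,v)\in Z$.

A rational function is \emph{special} if it is a Latt\`es map or is conjugate to $z^{\pm n}$ or to $\pm T_n$, where $T_n$ is the Chebyshev polynomial. Special functions are postcritically finite. We will use the following known result.

\begin{theorem}\label{gny}
Let $Z$ be a curve, and let $A,B$ be rational functions of degree at least two such that $A=B$ or neither is special. Assume one of the following.
\begin{enumerate}[label=\arabic*)]
\item $A=B$, and $Z$ has infinitely many points with both coordinates preperiodic.
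\item $A,B,Z$ are defined over $\Qb$, and for every $\eps>0$ there are infinitely many points $(u,v)\in Z$ with $\h_A(u)<\eps$ and $\h_B(v)<\eps$.
\end{enumerate}
Then $Z$ is preperiodic under $(A^{\circ a},B^{\circ b})$ for some $a,b\geq1$, where $a=b$ if $A=B$. \qed
\end{theorem}

For non-special functions, this is proved in \cite{gny}. If $A=B$ is special, one lifts $Z$ to the square of $\C^*$ or of an elliptic curve. By \cite{laur}, \cite{ray}, \cite{zh1}, \cite{zh2}, a component of the lift is a torsion coset. This coset is preperiodic, since the endomorphism ring of $\C^*$ or of an elliptic curve is commutative.

\begin{corollary}\label{bog}
Let $A,B,Z$ be as in the first sentence of Theorem \ref{gny}.
\begin{enumerate}[label=\arabic*)]
\item If $A=B$, then $Z$ is dependent if and only if it is preperiodic under $(A,A)$.
\item If $A,B,Z$ are defined over $\Qb$ and $Z$ is independent, then there is $\eps>0$ such that only finitely many points $(u,v)\in Z$ satisfy $\h_A(u)<\eps$ and $\h_B(v)<\eps$. \qed
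\end{enumerate}
\end{corollary}

\begin{lemma}\label{diag}
Let $v$ be a point whose $B$-orbit is infinite and contains no critical point of $B$. Then every curve $Y$ through $(v,v)$, other than the diagonal, is independent for $(B,B)$.
\end{lemma}

\begin{proof}
Otherwise, the orbit of $Y$ under $(B,B)$ consists of finitely many curves. One of them contains infinitely many points of the orbit of $(v,v)$, and so is the diagonal. Thus $B^{\circ m}(x)=B^{\circ m}(y)$ on $Y$ for some $m$. Since $B^{\circ m}$ is injective near $v$, the curve $Y$ is the diagonal.
\end{proof}

\subsection{Places}
Let $\K$ be the algebraic closure of $\Qb(z)$ in the field of Puiseux series at zero. A place $p$ of a subfield of $\K$ assigns to each element $x$ of this subfield a value $x(p)\in\mathbb P^1(\Qb)$, and extends to every larger subfield. For non-constant $x,y$, we say that $y$ is \emph{regular in} $x$ at $p$ if $\Qb(x,y)/\Qb(x)$ is unramified at $p$. This relation is transitive.

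We will use two standard facts. First, suppose that $(x,y)$ parametrizes a curve $Z$, that $x$ lies in a field $F$, and that $p$ is a place of $F$ for which $x(p)$ is not a branch point of $Z$. Then $p$ has exactly $[F(y):F]$ extensions to $F(y)$, the values of $y$ at them are distinct, and $y$ is regular in $x$ at each of them. For the curve $x=B(y)$, the branch points are the critical values of $B$. Second, if $F(y)/F$ is ramified at a place $q$ of $\K$, then the inertia group of $q$ contains an element $\sigma\in\Gal(\K/F)$ with $\sigma y\neq y$, and $(\sigma w)(q)=w(q)$ for all $w\in\K$.

\begin{lemma}\label{switch}
Let $Z$ be a curve and $B,B'$ rational functions of degree at least two, all defined over $\Qb$, and let $i\geq1$. Then there exist $\eps>0$ and a finite set $\Sigma$ with the following property. Suppose that $(y,x)$ parametrizes $Z$, that a field $F\subset\K$ contains $\Qb(B^{\circ i}(y))$, and that for some $\sigma\in\Gal(\K/F)$ the pair $(x,\sigma x)$ parametrizes a curve independent for $(B',B')$. Then for every place $p$ of $\K$ with $x(p)\notin\Sigma$ there is a place $p'$ that agrees with $p$ on $F$ and satisfies $\h_{B'}(x(p'))\geq\eps$.
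\end{lemma}

\begin{proof}
The pairs $(y,x)$ and $(\sigma y,\sigma x)$ lie on $Z$, and $B^{\circ i}(y)=B^{\circ i}(\sigma y)$. Hence the curve parametrized by $(x,\sigma x)$ belongs to a finite list depending only on $Z,B,i$. Applying Corollary \ref{bog} to the independent curves of this list, we find $\eps$ and $\Sigma$ such that $x(p)\notin\Sigma$ forces one of $x(p)$, $(\sigma x)(p)$ to have height at least $\eps$. We take for $p'$ either $p$ or the place $w\mapsto(\sigma w)(p)$.
\end{proof}

\subsection{Specialization}
The next lemma reduces our problems to functions defined over $\Qb$.

\begin{lemma}\label{spec}
Consider finitely many rational functions of degree at least two and finitely many curves, each independent for some pair of these functions. Suppose that they are defined over a finitely generated $\Qb$-algebra $R\subset\C$. Then, after enlarging $R$, there is a homomorphism $R\to\Qb$ that preserves the degrees of the functions, the irreducibility, bidegrees, and independence of the curves, and the property of a function of being or not being postcritically finite.
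\end{lemma}

\begin{proof}
Degrees, bidegrees, and geometric irreducibility are preserved on a non-empty Zariski open set, and preperiodic points remain preperiodic. So it suffices to keep finitely many points non-preperiodic for the corresponding functions. This is done by lowering the transcendence degree one unit at a time. Regard the data as defined over the function field of a curve over a smaller field. If one of our points has canonical height zero over this function field, then by \cite{baker} the point and the function are conjugate to constant ones, and almost all specializations are admissible. If the height is positive, then all specializations at parameters of large height are admissible by \cite[Theorem 4.1]{cs}.
\end{proof}

\section{Functions with an infinite critical orbit}

\subsection{Chains}
Fix a finite set of rational functions of degree at least two, none of which is postcritically finite. Fix also a finite set of \emph{links}, that is, triples $(A,Z,B)$, where $A,B$ belong to this set and $Z$ is independent for $(A,B)$. We assume that the \emph{reverse} $(B,Z^t,A)$ of every link is a link.

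A \emph{chain} is a sequence $x_0,\dots,x_n$ of non-constant elements of an algebraic closure of $\C(z)$, cut into groups of consecutive terms, called \emph{syllables}, subject to two conditions.
\begin{itemize}
\item Each syllable is labelled by one of our functions $A$. It is either \emph{direct}, meaning that $x_{i+1}=A(x_i)$ within it, or \emph{inverse}, meaning that $x_i=A(x_{i+1})$ within it.
\item If a syllable labelled $A$ is followed by one labelled $B$, then the last term of the former and the first term of the latter parametrize $Z$ for a specified link $(A,Z,B)$.
\end{itemize}
The terms of a syllable have \emph{levels} $0,1,\dots,L$, and $L\geq0$ is its \emph{length}. A chain read backwards is again a chain, with direct and inverse syllables exchanged. A chain is \emph{closed} if its last syllable is joined to its first one by a link.

\begin{theorem}\label{chain}
There exists $N$ such that every closed chain has a syllable of length less than $N$.
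\end{theorem}

We may assume that all functions and links are defined over $\Qb$ and that chains lie in $\K$. Indeed, apply Lemma \ref{spec}. The equations of a closed chain of a given shape define a projective scheme over $R$. If such a chain exists, then the generic fiber has positive dimension, and therefore so does the chosen special fiber. On an irreducible one-dimensional subvariety of this fiber all coordinates are non-constant, since consecutive coordinates determine each other up to finitely many choices. They form a closed chain of the same shape for the specialized data.

\subsection{The choice of constants}
For each of our functions $A$, fix a critical point $c_A$ with an infinite orbit. Let $\Post_l(A)$ be the set of points $A^{\circ i}(c)$, where $c$ is critical and $1\leq i\leq l$, and let $\Post(A)$ be the union of these sets.

Call an integer $j\geq1$ \emph{good} for the link $(A,Z,B)$ if $A^{\circ j}(c_A)$ is not a branch point of $Z$, and every image $v$ of this point satisfies $\h_B(v)\geq1$ and $v\notin\Post(B)$.

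\begin{lemma}\label{good}
There exists $g$ such that, for every link, any $g$ consecutive positive integers include a good one.
\end{lemma}

\begin{proof}
By \eqref{comp}, only the condition $v\notin\Post(B)$ can fail for large $j$. Suppose that it fails on arbitrarily long intervals. For $j$ in these intervals,
$$\big(A^{\circ j}(c_A),\,B^{\circ m_j}(c_j)\big)\in Z,$$
where $c_j$ is a critical point of $B$. For large $j$, the point $c_j$ has positive height, and \eqref{comp} shows that $m_j\log\deg B-j\log\deg A$ is bounded. Hence there is $t$ such that $m_{j'}>m_j$ whenever $j'\geq j+t$. Among $2\deg B-1$ indices $j,j+t,j+2t,\dots$ of one interval, two have the same $c_j$. So for some fixed $a,b\geq1$ the map $(A^{\circ a},B^{\circ b})$ sends infinitely many points of $Z$ into $Z$. Then $Z$ is invariant under this map, which contradicts its independence.
\end{proof}

\begin{lemma}\label{late}
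There exists $i_0$ with the following property. Let $(B,Z,B')$ be a link, and let $(u,v)\in Z$ satisfy $B^{\circ i}(u)=c_B$ for some $i\geq i_0$. Then $v$ is not a branch point of $Z^t$, and the $B'$-orbit of $v$ is infinite and contains no critical point.
\end{lemma}

\begin{proof}
Take $\eps$ from Corollary \ref{bog}. Only finitely many points $v$ with $\h_{B'}(v)\geq\eps$ violate the conclusion, because the height of an $m$th preimage of a critical point is $O(2^{-m})$. Hence only finitely many points $(u,v)\in Z$ with $\h_B(u)<\eps$ violate it. The sets $B^{-i}(c_B)$ are pairwise disjoint and their heights tend to zero, so for large $i$ they avoid all these $u$.
\end{proof}

We now fix the remaining constants. Let $\eps\leq1$ and $\Sigma$ satisfy Lemma \ref{switch} for all links $(B,Z,B')$ and all exponents up to $i_0+g$.

Let $\Phi_l$ be the set of points that, for some link $(B,Z,B')$, are branch points of $Z$ or have an image in $\Sigma\cup\Post_l(B')$. Then $|\Phi_l|=O(l)$. An infinite orbit of $B$ meets each fiber of an iterate of $B$ at most once. So there is $r$ such that, for each of our functions $B$, every fiber of every iterate of $B$ contains at most $r$ points of $\Post(B)$. Choose $k$ so that, for $l=gk$,
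\begin{equation}\label{count}
2^k>r+|\Phi_l|.
\end{equation}
Finally, choose $N\geq l+i_0+g$ so large that, for every link $(B,Z,B')$, a point $u$ with $\h_B(u)\geq2^N\eps$ lies outside $\Phi_l$ and has only images of height at least $1$.

\subsection{The construction of ramified places}
The following proposition is the main step.

\begin{proposition}\label{steer}
Let $x_0,\dots,x_n$ be a chain with at least two syllables. Assume that its first syllable is direct, is labelled $A$, and has a length that is good for the link following it. Assume also that all syllables other than the first and the last have length at least $N$. Then there is a place $p$ at which $x_0(p)=c_A$ and each $x_{i+1}$ is regular in $x_i$. Consequently, the extension
$$\Qb(x_0,x_1,\dots,x_n)/\Qb(x_1,\dots,x_n)$$
is ramified at $p$.
\end{proposition}

\begin{proof}
The last assertion follows from the first. Indeed, $\Qb(x_1,\dots,x_n)$ is unramified over $\Qb(x_1)$ at $p$, while $\Qb(x_0)$ is ramified over $\Qb(x_1)$ there.

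We prove the first assertion by induction on $n$. Set $K_s=\Qb(x_0,\dots,x_s)$. Call a term $x_s$ with $s<n$ \emph{free} if it lies in an inverse syllable and its level is good for the reverse of the link preceding this syllable. If this syllable is labelled $B$, then the induction hypothesis applies to the chain $x_s,x_{s-1},\dots,x_0$ and shows that
\begin{equation}\label{free}
K_s/K_{s-1}\ \text{ is ramified at a place } q \text{ with } x_s(q)=c_B.
\end{equation}
In particular, $K_s\neq K_{s-1}$.

Call a place \emph{safe} for a syllable labelled $B$ if the value $w$ of the first term of this syllable satisfies
$$\h_B(w)\geq\eps,\qquad w\notin\Post_l(B).$$
We define $p$ successively on $K_0,K_1,\dots$ so that each term is regular in the preceding one and $p$ is safe for all syllables except the first. We begin with $x_0(p)=c_A$. Since the length of the first syllable is good, any extension to the first term of the second syllable has the required properties.

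Suppose now that $p$ is defined up to the first term of a syllable of length $L$ labelled $B$, and is safe for this syllable.

If the syllable is direct, its terms are rational functions of the first one. If it is not the last syllable, then the value of its last term has height at least $2^N\eps$. By the choice of $N$, any extension of $p$ across the next link has the required properties.

Let the syllable be inverse. Since $w\notin\Post_l(B)$, no term of level less than $l$ takes a critical value of $B$ at any extension of $p$. So all terms of level at most $l$ are regular in the preceding ones. If $L\leq l$, the syllable is the last one and we are done. Otherwise, at least $k$ terms of level at most $l$ are free. At each free term, every place splits into at least two places with different values of this term. Since different points have different preimages, the term of level $l$ takes at least $2^k$ values at the extensions of $p$. All these values lie in $B^{-l}(w)$. By \eqref{count}, we can extend $p$ so that this value lies outside
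$$\Post(B)\cup B^{\circ(L-l)}(\Phi_l).$$
Then, at \emph{every} further extension of $p$, the remaining terms of the syllable are regular in the preceding ones, and the value of its last term $y$ lies outside $\Phi_l$. If the syllable is the last one, we are done.

Otherwise, let $(B,Z,B')$ be the next link and $x$ the first term of the next syllable. At every further extension of $p$, the term $x$ is regular in $y$ and takes a value outside $\Sigma\cup\Post_l(B')$. It remains to arrange that $\h_{B'}(x(p))\geq\eps$.

By Lemma \ref{good}, there is a free term $x_s=B^{\circ i}(y)$ with $i_0\leq i<i_0+g$. Its level exceeds $l$, since $L\geq N$. Extend the place $q$ from \eqref{free} to $\K$, and choose $\sigma\in\Gal(\K/K_{s-1})$ in its inertia group with $\sigma x_s\neq x_s$. Then $\sigma y\neq y$. Since $B^{\circ i}(y(q))=c_B$, Lemma \ref{late} applies to the point $(y(q),x(q))$.

We claim that $\sigma x\neq x$. Otherwise, $y$ and $\sigma y$ would be distinct conjugates over $\Qb(x)$ with the same value at $q$, although $x(q)$ is not a branch point of $Z^t$. So the curve parametrized by $(x,\sigma x)$ is not the diagonal. It passes through $(x(q),x(q))$, and therefore is independent for $(B',B')$ by Lemma \ref{diag}. Since $K_{s-1}$ contains $B^{\circ(i+1)}(y)$, Lemma \ref{switch} gives an extension of $p$ with $\h_{B'}(x(p))\geq\eps$. This extension is safe for the next syllable.
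\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Suppose that all syllables of a closed chain have length at least $N$. Continue the chain periodically in both directions, with period $T$. Reversing the direction if necessary, we may assume that it has a direct syllable. Since $N\geq g$, this syllable contains a term $x_s$ whose distance to the end of the syllable is good for the next link. By Proposition \ref{steer},
$$x_s\notin\Qb(x_{s+1},\dots,x_{s+T}).$$
This is impossible, since $x_{s+T}=x_s$.
\end{proof}

\section{Postcritically finite functions}

In this section, $A$ is a postcritically finite function of degree $d\geq2$ with $A(0)=0$ and $A'(0)\neq0$. Negative iterates of $A$ are taken in the group of germs. For an algebraic germ $H$, we denote by $Z_H$ the curve containing its graph.

\begin{theorem}\label{pcf}
Let $\mathcal H$ be a finite set of algebraic germs, closed under inversion, such that all curves $Z_H$, $H\in\mathcal H$, are independent for $(A,A)$. Then, for all sufficiently large $N$, no germ of the form
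\begin{equation}\label{word}
H_{2m}\circ A^{\circ(-N)}\circ H_{2m-1}\circ A^{\circ N}\circ\dots\circ H_2\circ A^{\circ(-N)}\circ H_1\circ A^{\circ N},
\end{equation}
where $m\geq1$ and $H_i\in\mathcal H$, is the identity.
\end{theorem}

By Eisenstein's theorem, the Taylor coefficients of $A$, of its inverse, and of the germs from $\mathcal H$ lie in a finitely generated $\Qb$-algebra. Specializing the coefficients preserves relations between germs. So, by Lemma \ref{spec}, we may assume that all these germs belong to $\K$. We write $\h=\h_A$.

By Corollary \ref{bog}, there is $\delta>0$ such that each $Z_H$, $H\in\mathcal H$, has only finitely many points with both heights less than $\delta$. Consider the first coordinates of these points together with the branch points of the curves $Z_H$. Decreasing $\delta$, we may assume that those of them having height less than $\delta$ are preperiodic. Include the latter points and the critical values of $A$ in a finite set $P$ with $A(P)\subseteq P$. Then:
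\begin{equation}\label{small}
\begin{gathered}
\text{if } \h(u)<\delta \text{ and } u\notin P,\text{ then } u \text{ is not a branch point of any } Z_H,\\
\text{and all its images under the curves } Z_H \text{ have height at least } \delta.
\end{gathered}
\end{equation}

\subsection{Towers of preimages}
Let $x\in\K$ be an invertible germ and $H\in\mathcal H$. Set
$$y_a=A^{\circ(-a)}\circ x,\qquad w_b=A^{\circ(-b)}\circ H\circ x,\qquad a,b\geq0.$$
Let $W_a\subset\K$ be the maximal extension of $\Qb(y_a)$ unramified at all places where $y_a\notin P$. It is Galois over $\Qb(y_a)$, and $W_{a+1}\subseteq W_a$ by the choice of $P$.

\begin{lemma}\label{tower}
There exist $a_0$ and $b_1$, independent of $x$ and $H$, such that
$$[W_a(w_{b+1}):W_a(w_b)]=d\qquad\text{for all } a\geq a_0,\ b\geq b_1.$$
\end{lemma}

\begin{proof}
Substitution of $x$ for $z$ is an automorphism of $\K$, and $\mathcal H$ is finite. So we may take $x=z$ and fix $H$.

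We first show that $w_{b_0}\notin W_{a_0}$ for some $a_0,b_0$. Assume the contrary. Since $A$ is postcritically finite, its multiplier $\lambda=A'(0)$ satisfies $|\lambda|>1$. Let $L$ be the Poincar\'e function, that is, the meromorphic function on $\C$ with
$$L(\lambda s)=A(L(s)),\qquad L(0)=0,\quad L'(0)=1.$$
Choose a disc $U$ centered at zero on which $L$ is injective, with $L(U)\cap P\subseteq\{0\}$, and substitute $z=L(s)$, so that $y_a=L(s/\lambda^a)$. As a function of $y_a$, the germ $w_b$ is holomorphic at zero and has no branching outside $P$. Hence it continues meromorphically to $L(U)$. As a function of $s$, it thus continues to $\lambda^aU$ for every $a$, that is, to the whole plane.

The functions $w_b(s)$ form a normal family. Indeed, every point has a neighborhood on which $w_0$ omits a periodic cycle of length at least three, and all $w_b$ omit this cycle there because $A^{\circ b}\circ w_b=w_0$. Since $w_b\to0$ near $s=0$, we have $w_b\to0$ locally uniformly on $\C$. Therefore the formula
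$$\chi(s)=\lambda^b\,(L|_U)^{-1}(w_b(s)),\qquad b \text{ large},$$
defines an entire function with $L\circ\chi=w_0$.

The functions $L$ and $w_0$ are algebraically dependent, so they have the same order. This order equals $\log d/\log|\lambda|$, and so is finite and positive \cite{val}. If $\chi$ were transcendental, $L\circ\chi$ would have infinite order \cite{ef}. Thus $\chi$ is a polynomial, and comparing orders again we see that $\chi(s)=\kappa s$. Hence $H(L(s))=L(\kappa s)$ near zero, and $H$ commutes with $A$. But then $Z_H$ is invariant under $(A,A)$, which contradicts its independence.

Now set $y=y_{a_0}$, $W=W_{a_0}$, and
$$X_b=\Qb(y,w_b),\qquad m_b=[W(w_b):W].$$
The ratios $m_{b+1}/m_b$ are integers not exceeding $d$, and $W_a\subseteq W$ for $a\geq a_0$. So it suffices to prove that $m_b\geq cd^b$ for some $c>0$.

By what we have shown, $X_{b_0}$ has a place $p$ that is ramified over $\Qb(y)$ and satisfies $y(p)\notin P$. Set $v=w_{b_0}(p)$ and $D=[X_{b_0}:\Qb(w_{b_0})]$. For $b\geq b_0$ we have
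\begin{equation}\label{deg}
[X_b:\Qb(w_b)]\leq D,\qquad [X_b:X_{b_0}]\geq d^{\,b-b_0}/D.
\end{equation}
If $v$ is an exceptional point of $A$, that is, has a finite backward orbit, then the places of $X_b$ above $p$ have ramification index at least $cd^b$ over $\Qb(y)$. Since $W$ is unramified there, $m_b\geq cd^b$.

Suppose that $v$ is not exceptional. Then the local degrees of $A^{\circ n}$ at the points of $A^{-n}(v)$ are $o(d^n)$ \cite{sil}. At most $D|P|$ places of $X_b$ above $p$ satisfy $w_b\in P$. By \eqref{deg}, for large $b$ they do not exhaust the places above $p$. So, increasing $b_0$ and replacing $p$, we may assume that $v\notin P$. Then $w_b$ takes at least $d^{\,b-b_0}/D$ distinct values at the places above $p$.

Let $Y$ be the union of the curves parametrized by the pairs $(w_b,\tau w_b)$, where $\tau\in\Gal(\K/W)$ and $\tau w_b\neq w_b$. This set is symmetric and does not contain the diagonal. Over $\Qb(w_b)$ the element $y$ has at most $D$ conjugates. Each of them determines the corresponding conjugate of the field $W$, over which $w_b$ has $m_b$ conjugates. Therefore both projections of $Y$ have degree at most $Dm_b$, and $Y$ meets the diagonal in at most $2Dm_b$ points.

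On the other hand, let $q$ be any place of $\K$ above $p$. Its inertia group over $\Qb(y)$ fixes $W$ and contains an element $\tau$ moving $w_{b_0}$. This element moves $w_b$ as well, so $Y$ passes through $(w_b(q),w_b(q))$. Hence $2Dm_b\geq d^{\,b-b_0}/D$.
\end{proof}

\subsection{Blocks}
The point zero is repelling, and hence not exceptional. Fix $i\geq1$ such that $A^{-i}(0)\not\subseteq P$. Let $\eps\leq\delta$ and $\Sigma$ satisfy Lemma \ref{switch} for $B=B'=A$, this $i$, and all curves $Z_H$, $H\in\mathcal H$. Let $\Theta$ be the finite set of points that are branch points of some $Z_H$ or have an image in $P\cup\Sigma$ under some $Z_H$. We take any $N\geq\max(a_0,b_1+i)$ so large that
$$d^{\,N-i-b_1}>|\Theta|,\qquad \h<\eps\ \text{ on } A^{-N}(\Theta).$$

A \emph{block} is a pair $(y,y')$ of invertible germs in $\K$ such that
$$y'=A^{\circ(-N)}\circ H\circ A^{\circ N}\circ y,\qquad H\in\mathcal H.$$
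Then $(y',y)$ is also a block. Let $M(y,y')$ be the Galois closure of $\Qb(y,y')$ over $\Qb(y)$. It is unramified at the places where $y\notin A^{-N}(\Theta)$. In particular, it is unramified wherever the value of $y$ has height at least $\eps$.

\begin{proof}[Proof of Theorem \ref{pcf}]
Consider sequences $y_0,y_0',y_1,y_1',\dots$ in which every pair $(y_k,y_k')$ is a block and $y_{k+1}=H\circ y_k'$ for some $H\in\mathcal H$ depending on $k$. Such a sequence, read backwards, has the same form. Set
$$E_k=M(y_0',y_0)\,(y_1,y_1',\dots,y_k,y_k',y_{k+1}).$$
We prove the following statements for all such sequences by induction on $k\geq0$.
\begin{enumerate}
\item[$(\mathrm a_k)$] Every place of $M(y_0',y_0)$ at which $y_0'$ has a value $u\notin P$ with $\h(u)<\eps$ extends to a place $p$ of $E_k$ at which $y_1,y_1',\dots,y_{k+1}$ are regular in $y_0'$ and $\h(y_{k+1}(p))\geq\eps$.
\item[$(\mathrm b_k)$] The germs $w_b=A^{\circ(N-b)}\circ y_{k+1}'$ satisfy $[E_k(w_{b+1}):E_k(w_b)]=d$ for $b_1\leq b<N$.
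\end{enumerate}
Statement $(\mathrm a_0)$ follows from \eqref{small}.

Let us show that $(\mathrm a_k)$ implies $(\mathrm b_k)$. Set $M=M(y_{k+1},y_{k+1}')$, and let $q$ be a place of $M$ that is ramified over $\Qb(y_{k+1})$ and satisfies $y_{k+1}(q)\notin P$. Then $\h(y_{k+1}(q))<\eps$. Applying $(\mathrm a_k)$ to the reversed sequence, we extend $q$ so that $y_k',y_k,\dots,y_0'$ are regular in $y_{k+1}$ and $\h(y_0'(q))\geq\eps$. By the last inequality, $M(y_0',y_0)$ is unramified over $\Qb(y_0')$ at any further extension of $q$. So the whole field $E_k$ is unramified over $\Qb(y_{k+1})$ there.

As $q$ was arbitrary, $M\cap E_k$ is unramified over $\Qb(y_{k+1})$ outside $P$. In other words, it is contained in the field $W_N$ of Lemma \ref{tower}, taken for $x=A^{\circ N}\circ y_{k+1}$. Since $M$ is Galois over $\Qb(y_{k+1})$ and contains $w_0,\dots,w_N$, these elements have the same degrees over $E_k$ as over $M\cap E_k$. Now $(\mathrm b_k)$ follows from Lemma \ref{tower}.

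Next, we show that $(\mathrm a_k)$ and $(\mathrm b_k)$ imply $(\mathrm a_{k+1})$. Let $p$ be the place given by $(\mathrm a_k)$. Then $y_{k+1}(p)\notin A^{-N}(\Theta)$. So, at every extension of $p$, the value of $w_0$ lies outside $P$, and all $w_b$ are regular in $y_{k+1}$. By $(\mathrm b_k)$, the germ $w_{N-i}$ takes at least $d^{\,N-i-b_1}$ values at the extensions of $p$ to the field $F=E_k(w_{N-i})$. Choose an extension for which this value lies outside $A^{\circ i}(\Theta)$. At every further extension, $y_{k+1}'=w_N$ takes a value outside $\Theta$. Hence $y_{k+2}$ is regular in $y_{k+1}'$ and takes a value outside $\Sigma$.

By $(\mathrm b_k)$, all roots of the equation $A^{\circ i}(t)=w_{N-i}$ are conjugate over $F$. Let $o$ be the place of $\K$ given by evaluating Puiseux series at zero. The values of these roots at $o$ are the points of $A^{-i}(0)$. So there is $\sigma\in\Gal(\K/F)$ such that $(\sigma y_{k+1}')(o)$ is a preperiodic point outside $P$. By \eqref{small}, the point $(\sigma y_{k+2})(o)$ is not preperiodic, whereas $y_{k+2}(o)=0$ is. Thus $(y_{k+2},\sigma y_{k+2})$ parametrizes an independent curve. Lemma \ref{switch} now gives an extension of $p$ with $\h(y_{k+2}(p))\geq\eps$. This completes the induction.

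If the germ \eqref{word} is the identity, then applying its letters repeatedly to $y_0=z$ gives a sequence as above with $y_{k+m}'=y_k'$. Then $y_{m+1}'=y_1'\in E_m$, which contradicts $(\mathrm b_m)$.
\end{proof}

\section{Amenable groups}

\begin{proof}[Proof of Theorem \ref{iter}]
The diagonal is independent for $(A,B)$ and for $(B,A)$. If a composition as in the theorem is the identity, then its intermediate functions, restricted to a small disc, form a closed chain with diagonal links and with syllables of lengths $|n_i|,|m_i|$. So the result follows from Theorem \ref{chain}.
\end{proof}

\begin{lemma}\label{comm}
Let $A$ be a rational function of degree at least two with $A(0)=0$ and $A'(0)\neq0$, and let $H$ be an algebraic germ. Then $Z_H$ is dependent for $(A,A)$ if and only if $H$ commutes with an iterate of $A$.
\end{lemma}

\begin{proof}
The map $(A,A)$ sends the graph of $H$ to the graph of $A\circ H\circ A^{\circ(-1)}$. A curve has finitely many branches at the origin. So $Z_H$ is preperiodic if and only if the set of germs $A^{\circ n}\circ H\circ A^{\circ(-n)}$, $n\geq0$, is finite, that is, if and only if $H$ commutes with an iterate of $A$. It remains to apply Corollary \ref{bog}.
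\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $1\Rightarrow2\Rightarrow3$ are classical. To prove $3\Rightarrow1$, let $A\in G$ be a rational function of degree at least two. The centralizer of a germ of infinite order in $\mathrm{Diff}(\C,0)$ is abelian (see \cite[Section 6]{iy}). So if every element of $G$ commutes with an iterate of $A$, then $G$ is abelian. Otherwise, by Lemma \ref{comm}, there is $H\in G$ such that $Z_H$ is independent for $(A,A)$. We show that $G$ then contains a free subgroup of rank two.

If $A$ is not postcritically finite, apply Theorem \ref{chain} to the link $(A,Z_H,A)$ and its reverse. A cyclically reduced relation involving both $A^{\circ N}$ and $H^{-1}\circ A^{\circ N}\circ H$ would give a closed chain whose syllables have length at least $N$. Since $A$ has infinite order, these two germs freely generate a free group.

Let $A$ be postcritically finite, so that zero is repelling. For $n\neq0$, the germ $H^{-1}\circ A^{\circ n}\circ H$ commutes with no iterate of $A$. Indeed, otherwise it would be linear in the coordinate linearizing $A$. Having the same multiplier as $A^{\circ n}$, it would equal $A^{\circ n}$, and $H$ would commute with an iterate of $A$. Hence, by Lemma \ref{comm}, Theorem \ref{pcf} applies to the set
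$$\mathcal H=\{H,H^{-1}\}\cup\{H^{-1}\circ A^{\circ n}\circ H:\ 0<|n|\leq3\}.$$
For large $N$, set $T_j=A^{\circ j}\circ H$, where $1\leq j\leq4$, and
$$V=A^{\circ(-N)}\circ H\circ A^{\circ N},\qquad F_1=T_1\circ V\circ T_2^{-1},\qquad F_2=T_3\circ V\circ T_4^{-1}.$$
A non-empty cyclically reduced word in $F_1,F_2$ is conjugate to a product in which the germs $V^{\pm1}$ alternate with germs $T_j^{-1}\circ T_{j'}$, $j\neq j'$. The latter belong to $\mathcal H$, so this product has the form \eqref{word}. Thus $F_1$ and $F_2$ freely generate a free group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $A\in S$ be a polynomial of degree at least two that is not postcritically finite, and let $J$ be its Julia set. Since $A$ is not special, the classification in \cite{pak} shows that $S$ is right amenable if and only if $Q^{-1}(J)=J$ for all $Q\in S$.

Suppose that this condition holds. Then every $Q\in S$ multiplies the Green function of $J$ by $\deg Q$. So the B\"ottcher coordinate $\varphi$ of $A$ satisfies $\varphi\circ Q=c_Q\varphi^{\deg Q}$ near infinity, where $c_Q$ is a constant. Hence the germ $\log\varphi(e^w)$ conjugates $G(S)$ to a group of affine maps. This proves $1\Rightarrow2$. The implications $2\Rightarrow3\Rightarrow4$ are classical.

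Finally, suppose that $Q^{-1}(J)\neq J$ for some $Q\in S$. Since $J$ is the set of accumulation points of the preperiodic points of $A$, the graph of $Q$ is independent for $(A,A)$. Let $\widetilde A,\widetilde Q\in G(S)$ be branches of $\log A(e^w)$ and $\log Q(e^w)$. After exponentiation, a cyclically reduced relation involving both $\widetilde A^{\circ N}$ and $\widetilde Q^{-1}\circ\widetilde A^{\circ N}\circ\widetilde Q$ gives a closed chain whose links are the graph of $Q$ and its reverse. By Theorem \ref{chain}, for large $N$ these two germs freely generate a free group. Thus $4\Rightarrow1$.
\end{proof}

\end{document}
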